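\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bR}{\mathbb R}
\newcommand{\var}{\varepsilon}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Herm}{\operatorname{Herm}}
\newcommand{\se}{\mathsf e}
\newcommand{\sg}{\mathsf g}
\newcommand{\sh}{\mathsf h}
\newcommand{\sk}{\mathsf k}
\newcommand{\sF}{\mathsf F}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}

\begin{document}
\title{\bf On local constructions of hermitian metrics on ample vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an ample vector bundle, and $S^\lambda E$ the Schur power given by a partition with $\ell$ parts,
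$1\le\ell<\operatorname{rk}E$. We consider rules that turn positively curved metrics on $O_{\bP E}(1)$ into
semipositively curved hermitian metrics on $S^\lambda E\otimes(\det E)^t$, are local on the base, and obey a mild
bound. We show that every such rule is fiberwise and functorial, and that one exists if and only if $t\ge\ell$.
Over a base of dimension at least two, Berndtsson's $L^2$ metric is, up to a constant factor, the only such rule
that gives Nakano semipositive metrics on $S^mE\otimes\det E$.
\end{abstract}
\maketitle

\section{Introduction}

A holomorphic vector bundle $E$ over a compact complex manifold $S$ is ample if the line bundle $O_{\bP E}(1)$,
over the manifold of hyperplanes in the fibers of $E$, carries a positively curved metric $k$. Griffiths
\cite{G69} asked whether $E$ must then carry a positively curved hermitian metric. Over curves it must, by
Umemura \cite{U73}. Over surfaces counterexamples were found in 2026 by Du and Xie \cite{DX26}; see also
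\cite{O26,LW26}. On the other hand, $E\otimes\det E$ is always positive, by Berndtsson \cite{B09} and
Mourougane and Takayama \cite{MT07}. Berndtsson obtains a Nakano positive metric on $E\otimes\det E$, and on
each $S^mE\otimes\det E$, by integrating a power of $k$ over the fibers of $\bP E$.

Lempert \cite[Theorem 2.1]{L26} showed that no formula of this kind works for $E$ itself. Over any projective
$S$ of positive dimension he found a bundle $E=\Lambda^{\oplus r}$, with $\Lambda$ a sufficiently positive line
bundle, and a positively curved $k$, from which no functorial fiberwise construction produces a semipositively
curved metric on $E$. This is not a consequence of the counterexamples above, since his $E$ is positive and $S$
may be a curve.

Here we locate the exact border between the theorems of Berndtsson and Lempert, and study what happens on it.
First, Lempert's theorem holds for every ample $E$ of rank $r\ge2$, and for all the associated bundles
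$S^\lambda E\otimes(\det E)^t$ in which $t$ is less than the number $\ell<r$ of parts of $\lambda$. The bound is
sharp for each $\lambda$. Second, the construction need not be assumed fiberwise or functorial. If it is local on
$S$, preserves positivity, and does not shrink hermitian metrics by arbitrarily large factors, then it has both
properties automatically. Third, when $t=\ell=1$ there is only one construction of Nakano semipositive metrics,
namely Berndtsson's, while in all other cases with $t\ge\ell$ there are infinitely many. The statements are in
the next section.

Several ideas in the proofs come from earlier work. That the maximum principle forces a construction to be
monotone is the basic observation of \cite{L26}. We linearize monotone maps by a method from the theory of
Lipschitz retractions, which goes back to Lindenstrauss \cite{Li64} and Pe\l czy\'nski, see
\cite[Chapter 7]{BL00}. The resulting linear map is tested by what is, in effect, Peres' partial transpose
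criterion \cite{P96}. The sufficiency of $t\ge\ell$ is not new. It follows from Berndtsson's theorem and the flag
bundle argument of Demailly \cite{D88}; compare \cite[Theorem 3.1]{BM99}. The proof of uniqueness uses a Bochner
type argument familiar from the hard Lefschetz theorem for semipositive bundles, see \cite{E93,W19}.

\section{Terminology, notation, and the theorems}

As in \cite{L26}, a metric on a vector bundle is a function that is a positive definite hermitian quadratic form
on each fiber. No regularity is assumed unless stated. A metric is semipositively curved if the dual metric, or
equivalently its logarithm, is plurisubharmonic on the total space of the dual bundle. For smooth metrics this is
Griffiths semipositivity. Positively curved metrics on line bundles are understood to be smooth. A metric $h$ on
$E$ induces a quotient metric $k_h$ on $O_{\bP E}(1)$. When we speak of $O_{\bP E}(1)$ ``over $U$'', for
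$U\subset S$, we mean its restriction to $\bP(E|U)$.

Throughout we fix $r\ge2$, a partition $\lambda=(\lambda_1\ge\dots\ge\lambda_\ell>0)$ with $1\le\ell\le r-1$,
and a real number $t$. We put
\[
\gamma=\lambda_1+\dots+\lambda_\ell+rt.
\]
If $V$ is a complex vector space of dimension $r$ and $S^\lambda V$ its Schur power, we write
\[
V^{\lambda,t}=S^\lambda V\otimes(\det V)^t .
\]
As $\lambda$ and the integer $t$ vary, these are all the irreducible holomorphic representations of $\GL(V)$ of
dimension $>1$. For general $t$, a metric on $V^{\lambda,t}$ means a function $\sh(v,\delta)$ of
$v\in S^\lambda V$ and $\delta\in\det V\setminus\{0\}$ that is a hermitian metric in $v$ and satisfies
$\sh(v,c\delta)=|c|^{2t}\sh(v,\delta)$. Metrics on $E^{\lambda,t}$ are defined fiberwise. A local holomorphic
frame of $\det E$ turns them into metrics on $S^\lambda E$, whose curvature properties do not depend on the
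frame. A metric $h$ on $E$ induces a metric $h^{\lambda,t}$ on $E^{\lambda,t}$.

Let $\sK_V$ be the set of positively curved metrics on $O_{\bP V}(1)$, and $\sH^{\lambda,t}_V$ the set of metrics
on $V^{\lambda,t}$. The group $\GL(V)$ acts on both by pullback. By an {\sl equivariant} $\Psi$ we mean a map
$\sK_{\bC^r}\to\sH^{\lambda,t}_{\bC^r}$, not necessarily continuous, that commutes with these actions. Such a map
can be applied in any $r$ dimensional space, independently of the choice of a basis. Applied in each fiber of a
rank $r$ bundle $E$, it turns a positively curved $k$ on $O_{\bP E}(1)$ into a metric $\Psi k$ on
$E^{\lambda,t}$.

In the three theorems below $S$ is a compact connected complex manifold of positive dimension, and $E\to S$ is an
arbitrary ample bundle of rank $r$.

\begin{thm}\label{A}
Suppose $t<\ell$. Let $k_0$ be a positively curved metric on $O_{\bP E}(1)$, $U\subset S$ a nonempty open set, and
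$\varphi:U\to\bR$ continuous. There is a positively curved metric $k$ on $O_{\bP E}(1)$, equal to $k_0$ over
$S\setminus U$, such that $e^{-\varphi}\Psi k$ fails to be semipositively curved over $U$ for every equivariant
$\Psi$.
\end{thm}

The case $\lambda=(1)$, $t=0$, $\varphi=0$ already contains \cite[Theorem 2.1]{L26}. Taking $\varphi=C|s|^2$ in
local coordinates, we see that one $k$ can make all the metrics $\Psi k$ violate any lower curvature bound
prescribed in advance.

A {\sl local construction} on $E$ is a map $\Phi$ from positively curved metrics on $O_{\bP E}(1)$ to metrics on
$E^{\lambda,t}$, such that $\Phi k=\Phi k'$ over an open set whenever $k=k'$ over that set. It is defined on the
one bundle $E$ only. It may involve derivatives of $k$ of any order, and any auxiliary data on $S$ and $E$. We call
$\Phi$ {\sl tame} if for each $s\in S$ there is a $c_s>0$ such that
\[
\Phi k\ge c_s\,h^{\lambda,t}\quad\text{at }s,\qquad\text{whenever $k=k_h$ over a neighborhood of $s$.}
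\]
For instance, $\Phi$ is tame if it returns $h^{\lambda,t}$ where $k=k_h$. By Schur's lemma, $k\mapsto\Psi k$ is
tame for every equivariant $\Psi$. Some such condition is needed to exclude the rule that ignores $k$ and always
returns the same metric.

\begin{thm}\label{B}
Let $\Phi$ be a tame local construction on $E$ such that every $\Phi k$ is semipositively curved. Then there is an
equivariant $\Psi$ such that $\Phi k=\Psi k$ for all $k$. This $\Psi$ is order preserving, and it produces
semipositively curved metrics out of positively curved ones for every bundle of rank $r$, over any complex
manifold.
\end{thm}

For $\lambda=(m)$ and $t=1$, Berndtsson's construction is an equivariant map that we denote $B_m$. It is recalled
in (\ref{Bm}) below.

\begin{thm}\label{C}
(a) If $t<\ell$, there is no tame local construction $\Phi$ on $E$ for which every $\Phi k$ is semipositively
curved.

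(b) If $t\ge\ell$, there is an equivariant $\Psi$ for which every $\Psi k$ is smooth and Nakano positive. Unless
$t=\ell=1$, there is a continuum of such maps, and the constructions they define on $E$ are pairwise
nonproportional.

(c) Let $t=\ell=1$, so that $E^{\lambda,t}=S^mE\otimes\det E$ with $m\ge1$, and let $\dim S\ge2$. If $\Phi$ is a
tame local construction on $E$ for which every $\Phi k$ is smooth and Nakano semipositive, then there is a constant
$c>0$ such that $\Phi k=cB_mk$ for all $k$.
\end{thm}

In particular, no local rule makes semipositively curved metrics on $E$ out of all positively curved $k$ and gives
back $h$ where $k=k_h$. This is so even over curves, where Griffiths' conjecture is true. We do not know whether
(c) remains true with Griffiths semipositivity in place of Nakano semipositivity, or when $\dim S=1$.

\section{Basic constructions}

It is convenient to dualize, as in \cite{K75} and \cite[section 3]{L26}. If $W=V^*$, the complement of the zero
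section in $O_{\bP V}(-1)$ is $W\setminus\{0\}$. Passing to the dual metric therefore identifies $\sK_V$, reversing
the order, with the set $\sG_W$ of functions $\sg:W\to[0,\infty)$ that satisfy $\sg(cw)=|c|^2\sg(w)$, $c\in\bC$,
and are positive, smooth, and strongly plurisubharmonic away from $0$. Strict inequalities between homogeneous
functions are always meant away from $0$.

Let $E$ be a holomorphic vector bundle over any complex manifold. A {\sl Finsler function} over an open set $U$ is a
function $g$ on $E^*|U$, smooth away from the zero section, whose restrictions $g_s$ to the fibers are in
$\sG_{E^*_s}$. It corresponds to a smooth metric $k$ on $O_{\bP E}(1)$ over $U$, whose curvature form pulls back to
$i\partial\bar\partial\log g$. Thus $k$ is semipositively curved if and only if $g$ is plurisubharmonic. We call $g$
{\sl strict} if $k$ is positively curved. The metric $k_h$ corresponds to $g=h^*$.

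We will often use the following remark, in which $s$ stands for local coordinates. If $g$ is a Finsler function, then
$e^{C|s|^2}g$ is strict near a given point when $C$ is large. If $g$ is plurisubharmonic, then $e^{C|s|^2}g$ is
strict for every $C>0$.

Let $M_\var:\bR^2\to\bR$ be the regularized maximum of \cite[I.5.18]{D12}. It is smooth, convex, nondecreasing in
each variable, commutes with adding a constant to both variables, and equals $\max(a,b)$ when $|a-b|\ge2\var$. As
$i\partial\bar\partial M_\var(u,u')$ dominates a convex combination of $i\partial\bar\partial u$ and
$i\partial\bar\partial u'$, the function $\exp M_\var(\log g,\log g')$ is a strict Finsler function if $g,g'$ are.

\begin{lem}\label{glue}
Let $g$ be a strict Finsler function over $U$, and $g'$ one over a neighborhood of $s_0\in U$. Suppose
$g'_{s_0}<g_{s_0}$. Given a neighborhood $U_0$ of $s_0$, there is a strict Finsler function over $U$ that equals
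$g'$ near $s_0$, and equals $g$ outside a compact subset of $U_0$.
\end{lem}

\begin{proof}
Take coordinates centered at $s_0$. Choose $\var>0$ and a ball $\Delta\Subset U\cap U_0$ about $0$ so that
$\log g'+3\var<\log g$ over $\overline\Delta$. Let $\chi$ be smooth, compactly supported in $\Delta$, and equal to
$1$ near $0$. The function $\theta=\chi\log|s|^2$ is plurisubharmonic near $0$ and smooth elsewhere, so
$i\partial\bar\partial\theta$ is bounded below. Hence $e^{\tau\theta}g$ is strict over $U\setminus\{s_0\}$ if
$\tau>0$ is small. The strict Finsler function
\[
\exp M_\var(\log g+\tau\theta,\log g')\qquad\text{over }\Delta\setminus\{0\}
\]
equals $g'$ near $0$ and $g$ near $\partial\Delta$, and so it extends as required.
\end{proof}

If $E$ is ample, we can take for $g$ a large multiple of a global strict Finsler function. Thus {\sl every germ of a
strict Finsler function at a point of $S$ extends to a global one}.

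From now on, unless said otherwise, $V=\bC^r$, $W=V^*$, $\sG=\sG_W$, and $\se(w)=|w|^2$ is the Euclidean element
of $\sG$. Points of $\bP V$ are lines in $W$, and in integrals we represent them by unit vectors $w$. The standard
generator of $\det V$ identifies metrics on $V^{\lambda,t}$ with hermitian metrics on $S^\lambda V$. Their duals are
metrics on $R=(S^\lambda V)^*\cong S^\lambda W$. Let $\rho$ be the representation of $\GL(W)$ on $R$, and $|x|$ the
unitarily invariant norm on $R$ that comes from the Euclidean metric of $V$. We use this norm to identify hermitian
forms on $R$ with elements of the space $\Herm R$ of self adjoint operators.

Given a map $\Psi:\sK_V\to\sH_V^{\lambda,t}$, let $N(\sg)$ be the dual of $\Psi\sk$, where $\sk$ corresponds to
$\sg\in\sG$. Equivariance of $\Psi$ means
\begin{equation}\label{equi}
N(\sg\circ a)(x)=|\det a|^{2t}N(\sg)\big(\rho(a)x\big),\qquad a\in\GL(W),\ x\in R.
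\end{equation}
It implies $N(c\sg)=c^\gamma N(\sg)$ for $c>0$. If $\sg=\se\circ a$ is hermitian, dual to $\sh$, then the dual of
$\sh^{\lambda,t}$ is
\begin{equation}\label{N0}
N_0(\sg)(x)=|\det a|^{2t}|\rho(a)x|^2.
\end{equation}
If $N$ satisfies (\ref{equi}), then $N(\se)$ is unitarily invariant. By Schur's lemma, on hermitian $\sg$ the map
$N$ is then a constant multiple of $N_0$.

Finally we recall \cite[Theorem 1.2]{B09}, in the case of a product.

\begin{thm}[Berndtsson]\label{Ber}
Let $\Delta$ be a ball in some $\bC^n$, $X$ a compact K\"ahler manifold, and $L\to X$ a holomorphic line bundle. If
the pullback of $L$ to $\Delta\times X$ is given a smooth semipositively curved metric, then the $L^2$ metric on the
bundle $\Delta\times H^0(X,K_X\otimes L)\to\Delta$ is smooth and Nakano semipositive.
\end{thm}

Let $W'$ be a vector space of dimension $j\ge1$, $V'$ its dual, and $m\ge0$. View $P\in S^mV'$ as a polynomial and
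$\delta\in\det V'$ as a holomorphic volume form on $W'$. For $\sg\in\sG_{W'}$ put
\begin{equation}\label{Bm}
B_m(\sg)(P\otimes\delta)=\int_{\{\sg<1\}}|P|^2\,i^{j^2}\delta\wedge\bar\delta .
\end{equation}
In polar coordinates this becomes a constant times the integral of $|P|^2\sg^{-m-j}$ over the unit sphere. So, up to
a constant, $B_m$ is the $L^2$ metric that $\sk^{m+j}$ induces on
$H^0(\bP V',K\otimes O(m+j))=S^mV'\otimes\det V'$. By Theorem \ref{Ber}, $B_m$ turns plurisubharmonic Finsler
functions into smooth Nakano semipositive metrics. (When $j=1$ this is obvious.)

\section{A variant of Theorem 2.1 in a single fiber}

The obstruction behind Theorem \ref{A} concerns only the order structure of $\sG$.

\begin{thm}\label{finite}
If $t<\ell$, there are a finite set $\sF\subset\sG$ and a number $\eta>0$ such that no map $N$ from $\sF$ to
hermitian metrics on $R$ has both of the following properties:

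(i) $N(\sg)=N_0(\sg)$ if $\sg\in\sF$ is hermitian;

(ii) $N(\sg)\le(1+\eta)N(\sg')$ if $\sg,\sg'\in\sF$ and $\sg<\sg'$.
\end{thm}

We first treat a linear version. Let $X$ be the space of smooth real functions $f$ on $W\setminus\{0\}$ such that
$f(cw)=|c|^2f(w)$, with the norm $\|f\|=\max_{|w|=1}|f(w)|$. Let $Y\subset X$ consist of the hermitian forms
$\langle Aw,w\rangle$, which we identify with self adjoint operators $A$. By (\ref{N0}) with $a=e^{\var A/2}$, the
differential of $N_0$ at $\se$ is
\[
T:Y\to\Herm R,\qquad T(A)=\rho'(A)+t(\tr A)\,\mathrm{Id},
\]
where $\rho'$ is the derived representation. In particular $T(\se)=\gamma\,\mathrm{Id}$.

\begin{lem}\label{linear}
If $T$ extends to a linear map $L:X\to\Herm R$ such that $L(f)\ge0$ when $f\ge0$, then $t\ge\ell$.
\end{lem}

\begin{proof}
By the Riesz representation theorem, $L(f)=\int_{\bP V}f(w)H_w\,d\mu(w)$ with a positive measure $\mu$ and
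semipositive operators $H_w$ on $R$. Extend $L$ and $T$ complex linearly. The matrix unit $e_{ji}$ corresponds to the
function $\langle e_{ji}w,w\rangle=w_i\bar w_j$. So for $x_1,\dots,x_r\in R$
\[
\sum_{i,j}\big\langle T(e_{ji})x_j,x_i\big\rangle
=\int\Big\langle H_w\sum_j\bar w_jx_j,\sum_i\bar w_ix_i\Big\rangle\,d\mu(w)\ge0 .
\]
This says that the operator $J=\sum_{i,j}e_{ij}\otimes\rho'(e_{ji})$ on $W\otimes R$ satisfies
$J+t\,\mathrm{Id}\ge0$.

The Casimir element $\sum e_{ij}e_{ji}$ acts on a Schur power $S^\kappa W$ by the scalar
$c(\kappa)=\sum_i\kappa_i(\kappa_i+r+1-2i)$. It acts on $W$ by $r$, and on $W\otimes R$ by $r+c(\lambda)+2J$. Since
$\ell<r$, Pieri's rule shows that $W\otimes R$ has a nonzero summand $S^\kappa W$ with
$\kappa=(\lambda_1,\dots,\lambda_\ell,1)$. Here $c(\kappa)-c(\lambda)=r-2\ell$, and so $J=-\ell$ on this summand.
Hence $t\ge\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
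Suppose that for every pair $\alpha=(\sF,\eta)$ some map $N_\alpha$ satisfies (i) and (ii). We will construct an $L$
as in Lemma \ref{linear}, which is a contradiction.

Direct the pairs by increasing $\sF$ and decreasing $\eta$, and fix an ultrafilter that contains all the tails
$\{\alpha\ge\alpha_0\}$. Given $\sg\in\sG$, choose $C$ with $\sg<C\se$. As soon as $\sF$ contains $\sg$ and $C\se$,
and $\eta\le1$, we have $0\le N_\alpha(\sg)\le2N_0(C\se)$. So $N_\alpha(\sg)$ has a limit $N(\sg)\in\Herm R$ along the
ultrafilter. We have $N=N_0$ on hermitian $\sg$, and $N(\sg)\le N(\sg')$ when $\sg<\sg'$.

If $f\in X$, then $\se+f/n\in\sG$ for large $n$. If $c>\|f\|$, this function lies strictly between $(1-c/n)\se$ and
$(1+c/n)\se$. Therefore the sequence $n\big(N(\se+f/n)-N(\se)\big)$ is bounded. Let $D(f)$ be its limit along a fixed
free ultrafilter on the natural numbers. Then
\[
D|Y=T,\qquad D(f)\le D(f')\quad\text{if }f<f'.
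\]
In particular $\gamma\ge0$. If $A\in Y$ and $c>\|f\|$, then $A-c\se<f+A<A+c\se$, whence
\[
\|D(f+A)-T(A)\|\le\gamma\|f\|.
\]

The bounded real functions on any abelian group admit an invariant mean, that is, a positive, translation invariant
linear functional with value $1$ on the constant $1$. It extends to bounded functions with values in $\Herm R$, and
preserves their order. Choose invariant means on the groups $Y$ and $X$, and put
\[
D_1(f)=\operatorname*{mean}_{A\in Y}\big(D(f+A)-T(A)\big).
\]
Again $D_1(f)\le D_1(f')$ if $f<f'$, and now $D_1(f+A)=D_1(f)+T(A)$ for all $f\in X$, $A\in Y$. Taking $A=\pm c\se$ we
obtain $\|D_1(f'+f)-D_1(f')\|\le\gamma\|f\|$. So we can define
\[
L(f)=\operatorname*{mean}_{f'\in X}\big(D_1(f'+f)-D_1(f')\big).
\]
By invariance of the mean, $L$ is additive. As $\|L(f)\|\le\gamma\|f\|$, it is linear and continuous. It agrees with
$T$ on $Y$. Finally $L(f)\ge0$ if $f>0$, and by continuity also if $f\ge0$.
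\end{proof}

\section{Proof of Theorem 2.1}

Let $\sF,\eta$ be as in Theorem \ref{finite}, and let $g^0$ be the Finsler function of $k_0$. After shrinking $U$ we
can assume that it is relatively compact in a coordinate chart over which $E$ is trivialized, and that the oscillation
of $\varphi(s)+\gamma|s|^2$ on $U$ is less than $\log(1+\eta)$. The conclusion of Theorem \ref{finite} is unaffected
if all elements of $\sF$ are multiplied by the same positive number. So we can also assume
\[
e^{|s|^2}\sg<g^0_s\qquad\text{for all }\sg\in\sF,\ s\in U.
\]

For each pair $p=(\sg,\sg')$ of elements of $\sF$ with $\sg<\sg'$, choose a point $s_p\in U$ and a neighborhood
$U_p\subset U$ of it, the $U_p$ being disjoint. By Lemma \ref{glue} we can modify $g^0$ inside $U_p$ so that it becomes
$e^{|s|^2}\sg'$ near a closed ball $\overline\Delta_p\subset U_p$ centered at $s_p$. By the same lemma we can then
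modify it inside $\Delta_p$ so that it becomes $e^{|s|^2}\sg$ near $s_p$. Doing this for each $p$, we obtain a strict
Finsler function $g$ over $S$. Let $k$ be the corresponding metric.

Suppose $\Psi$ is equivariant and $e^{-\varphi}\Psi k$ is semipositively curved over $U$. Multiplying $\Psi$ by a
constant, we arrange that the associated map $N$ satisfies (i) of Theorem \ref{finite}. For each $x\in R$ the function
$e^{\varphi(s)}N(g_s)(x)$ is plurisubharmonic on $U$. By the maximum principle, for $p=(\sg,\sg')$
\[
e^{\varphi(s_p)+\gamma|s_p|^2}N(\sg)(x)\le\max_{s\in\partial\Delta_p}e^{\varphi(s)+\gamma|s|^2}N(\sg')(x).
\]
Thus $N$ satisfies (ii) as well, which is impossible.\qed

\section{Proof of Theorem 2.2}

If $g$ is the Finsler function of $k$, write $\Phi^*g$ for the metric dual to $\Phi k$. Since germs of strict Finsler
functions extend to $S$ and $\Phi$ is local, $\Phi^*g$ is well defined, and plurisubharmonic, for strict $g$ given over
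any open subset of $S$.

\begin{lem}\label{mono}
If $g,g'$ are strict Finsler functions near $s_0$ and $g'_{s_0}<g_{s_0}$, then $(\Phi^*g')_{s_0}\le(\Phi^*g)_{s_0}$.
\end{lem}

\begin{proof}
Take coordinates centered at $s_0$ and trivialize $E$. For small $\var>0$, Lemma \ref{glue} gives a strict $g''$ that
equals $g'$ near $0$ and $g$ near the sphere $|s|=\var$. By the maximum principle for $\Phi^*g''$,
\[
(\Phi^*g')_0(x)\le\max_{|s|=\var}(\Phi^*g)_s(x),\qquad x\in R.
\]
Let $\var\to0$ and use that $\Phi^*g$ is upper semicontinuous.
\end{proof}

Fix $s_0\in S$, coordinates centered at $s_0$, and a trivialization of $E$ near $s_0$. For $\sg\in\sG$ let $n_s(\sg)$
be the value at $s$ of the metric $\Phi^*(e^{|\cdot|^2}\sg)$, and put
\[
N(\sg)=\lim_{c\downarrow1}n_0(c\sg).
\]
By Lemma \ref{mono} the limit exists and is $\ge n_0(\sg)$, so it is a hermitian metric. The same lemma shows that $N$
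is order preserving, that $N(c\sg)\downarrow N(\sg)$ as $c\downarrow1$, and that for any strict $g$ near $0$
\begin{equation}\label{sandwich}
N(cg_0)\le(\Phi^*g)_0\le N(g_0),\qquad 0<c<1.
\end{equation}
The first two properties imply that $N(\sg)(x)$ is upper semicontinuous in $(\sg,x)$, if $\sG$ is given the topology of
uniform convergence on the unit sphere.

\begin{lem}\label{psh}
If $(z,w)\mapsto\sg_z(w)$ is a plurisubharmonic Finsler function on $\Omega\times W$, with $\Omega$ a complex manifold,
then $N(\sg_z)(x)$ is plurisubharmonic on $\Omega\times R$.
\end{lem}

\begin{proof}
In view of semicontinuity it suffices to prove
\begin{equation}\label{submean}
N(\sg_0)\big(x(0)\big)\le\frac1{2\pi}\int_{|z|=1}N(\sg_z)\big(x(z)\big)\,|dz|
\end{equation}
when $\Omega\subset\bC$ is a neighborhood of the closed unit disc and $x:\Omega\to R$ is holomorphic. Fix $c>1$. For
small $\var>0$ write $\var z$ for the point with coordinates $(\var z,0,\dots,0)$. The Finsler function
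\[
g^\var(s,w)=c\,e^{|s|^2}\sg_{s_1/\var}(w)
\]
is strict in a neighborhood of $\{\var z:|z|\le1\}$. Hence, by (\ref{sandwich}),
\[
N(\sg_0)\big(x(0)\big)\le(\Phi^*g^\var)_0\big(x(0)\big)
\le\frac1{2\pi}\int_{|z|=1}(\Phi^*g^\var)_{\var z}\big(x(z)\big)\,|dz|.
\]
We apply Lemma \ref{mono} at the point $\var z$ twice. First, $(\Phi^*g^\var)_{\var z}\le n_{\var z}(C\se)$ for a large
constant $C$, so the integrands are uniformly bounded. Second, $(\Phi^*g^\var)_{\var z}\le n_{\var z}(c^2\sg_z)$. For
fixed $z$ the function $s\mapsto n_s(c^2\sg_z)(x(z))$ is upper semicontinuous, and therefore
\[
\limsup_{\var\to0}\,(\Phi^*g^\var)_{\var z}\big(x(z)\big)\le n_0(c^2\sg_z)\big(x(z)\big)\le N(c^2\sg_z)\big(x(z)\big).
\]
Fatou's lemma gives (\ref{submean}) with $N(c^2\sg_z)$ on the right. Now let $c\downarrow1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We derive equivariance from Liouville's theorem. Given $\sg\in\sG$, $x\in R$, and an endomorphism $A$ of $W$, put
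\[
\sg_z=\sg\circ e^{zA},\qquad x(z)=e^{-tz\tr A}\rho(e^{-zA})x,\qquad z\in\bC.
\]
By Lemma \ref{psh}, $N(\sg_z)(x(z))$ is subharmonic on $\bC$. Choose $C$ so that $\sg<C\se$. Then (\ref{sandwich}),
tameness, and (\ref{N0}) give
\[
N(\sg_z)\big(x(z)\big)\le n_0(C\se\circ e^{zA})\big(x(z)\big)
\le c_{s_0}^{-1}N_0(C\se\circ e^{zA})\big(x(z)\big)=c_{s_0}^{-1}C^\gamma|x|^2 .
\]
So our subharmonic function is bounded above, hence constant. Its values at $z=0$ and $z=1$ give (\ref{equi}) for
$a=e^A$, and every $a\in\GL(W)$ is of this form. In particular $N(c\sg)=c^\gamma N(\sg)$, and (\ref{sandwich}) becomes
$(\Phi^*g)_0=N(g_0)$.

Thus at each $s\in S$ the construction $\Phi$ is given by an order preserving equivariant map, whose dual form we now
denote $N^s$. It is uniquely determined, because any element of $\sG$ occurs as a fiber of a strict Finsler function,
and by equivariance it does not depend on the trivialization. Fix $\sg$ and $x$. In any chart, and for any $\var>0$,
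\[
e^{\gamma\var|s|^2}N^s(\sg)(x)=\big(\Phi^*(e^{\var|\cdot|^2}\sg)\big)_s(x)
\]
is plurisubharmonic in $s$. Letting $\var\to0$ we see that $s\mapsto N^s(\sg)(x)$ is plurisubharmonic on $S$, and so it
is constant. Hence $\Phi$ is given by a single equivariant $\Psi$. The last claim of the theorem follows from Lemma
\ref{psh}.
\end{proof}

\section{Proof of Theorem 2.3 (a) and (b)}

Part (a) follows from Theorems \ref{B} and \ref{A}. For (b), let $\mathrm{Fl}$ be the manifold of flags
$W_1\subset\dots\subset W_\ell\subset W$ with $\dim W_j=j$, and let $D_j\to\mathrm{Fl}$ be the line bundle with fibers
$\det W_j^*$. The tangent bundle of $\mathrm{Fl}$ has a filtration with quotients
$\operatorname{Hom}(W_j/W_{j-1},W/W_j)$, $1\le j\le\ell$, where $W_0=0$. Hence, equivariantly under $\GL(V)$,
\[
K_{\mathrm{Fl}}\cong(\det V)^\ell\otimes D_1^{-2}\otimes\dots\otimes D_{\ell-1}^{-2}\otimes D_\ell^{-(r-\ell+1)}.
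\]
By the Borel--Weil theorem, the sections of $\bigotimes_jD_j^{\lambda_j-\lambda_{j+1}}$, where $\lambda_{\ell+1}=0$,
form the representation $S^\lambda V$. Therefore $H^0(\mathrm{Fl},K_{\mathrm{Fl}}\otimes L)\cong V^{\lambda,\ell}$ if
\[
L=\bigotimes_{j=1}^\ell D_j^{p_j},\qquad p_j=\lambda_j-\lambda_{j+1}+2\quad(j<\ell),\qquad
p_\ell=\lambda_\ell+r-\ell+1.
\]
Note that all $p_j>0$. Given $\sg\in\sG$, the metrics $B_0(\sg|W_j)$ on $D_j$ define a metric on $L$, and so an $L^2$
metric on $V^{\lambda,\ell}$. Multiplying this by $B_0(\sg)^{t-\ell}$ we obtain a metric on $V^{\lambda,t}$. This
defines an equivariant $\Psi$.

Let $g$ be a strict Finsler function on $\Delta\times W$, $\Delta$ a ball. Its pullbacks to the tautological bundles
$W_j$ over $\Delta\times\mathrm{Fl}$ are plurisubharmonic Finsler functions. By the end of section 3, the metrics on
$D_j$, hence on $L$, are smooth and semipositively curved over $\Delta\times\mathrm{Fl}$, and so is $B_0(g)$ over
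$\Delta$. Since $t\ge\ell$, Theorem \ref{Ber} shows that $\Psi k$ is smooth and Nakano semipositive. Locally the same
applies to $e^{\var|s|^2}k$ with a small $\var>0$. As $\Psi(e^{\var|s|^2}k)=e^{\gamma\var|s|^2}\Psi k$ and $\gamma>0$,
in fact $\Psi k$ is Nakano positive.

To get further constructions we vary $B_0$. If $\dim V'=j$, then $\det(V'\otimes\det V')=(\det V')^{j+1}$, so that
\[
\widetilde B_0(\sg)=c_j\big(\det B_1(\sg)\big)^{1/(j+1)}
\]
is a metric on $\det V'$. Like $B_0$, it is equivariant, and it turns plurisubharmonic Finsler functions into smooth
semipositively curved metrics. Choose $c_j$ so that $\widetilde B_0=B_0$ on hermitian $\sg$. For all other $\sg$ we
have $\widetilde B_0(\sg)>B_0(\sg)$, by a classical argument on moments of inertia. Indeed, choose linear coordinates
on $W'$ in which the matrix of the integrals of $w_a\bar w_b$ over $\{\sg<1\}$ is a multiple of the identity. If
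$\{\sg<1\}$ is replaced by the Euclidean ball about $0$ of the same volume, then $B_0$ is unchanged, while the trace of
this matrix, and with it $\widetilde B_0$, strictly decreases.

For $0\le\theta\le1$ define $\Psi_\theta$ like $\Psi$, but with $B_0^{1-\theta}\widetilde B_0^{\theta}$ in place of
$B_0$. All $\Psi_\theta$ produce smooth Nakano positive metrics, and they agree on hermitian $\sg$. Suppose $t>\ell$ or
$\ell\ge2$, and take a $\sg\in\sG$ whose restriction to some two dimensional subspace is not hermitian. The value of
$\Psi_\theta$ at this $\sg$ strictly increases with $\theta$. As each element of $\sG$ occurs as a fiber of a strict
Finsler function over $S$, the constructions that the $\Psi_\theta$ define on $E$ are pairwise nonproportional.\qed

\section{Proof of Theorem 2.3 (c)}

Now $\lambda=(m)$, $t=1$, and $\gamma=m+r$. Nakano semipositive metrics are semipositively curved, so by Theorem
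\ref{B} our $\Phi$ is given by an order preserving equivariant $\Psi$. Write $\sh(\sg)$ for the metric on $S^mV$ that
$\Psi$ associates with $\sg\in\sG$, and $\sh(\sg)(P,Q)$ for the corresponding sesquilinear form, linear in $P$. Then
\begin{equation}\label{lip}
e^{-\gamma\var}\sh(\sg)\le\sh(\sg')\le e^{\gamma\var}\sh(\sg)\qquad\text{if }|\log(\sg'/\sg)|\le\var.
\end{equation}

Suppose $\sg_z(w)$ is a Finsler function over a neighborhood of $0\in\bC^2$. Since $\dim S\ge2$, we can regard
$e^{C|s|^2}\sg_{(s_1,s_2)}$ as a Finsler function in a chart of $S$. For large $C$ its germ at $0$ is strict, and
extends to $S$. It follows that $\sh(\sg_z)$ is smooth near $0$. If $\sg_z(w)$ is plurisubharmonic, any $C>0$ will do.
Restricting to the $(s_1,s_2)$ plane and letting $C\to0$, we find that $\sh(\sg_z)$ is Nakano semipositive at $0$. So
{\sl over any complex surface, $\Psi$ turns Finsler functions into smooth metrics, and plurisubharmonic ones into Nakano
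semipositive metrics}.

Regard real $f\in C^\infty(\bP V)$ as functions on $W\setminus\{0\}$. By what we have just seen,
$\sh(\sg e^{\tau f+\sigma\psi})$ is a smooth function of $(\tau,\sigma)\in\bR^2$ near $0$, for any $\sg\in\sG$ and
$f,\psi\in C^\infty(\bP V)$. Hence the derivative of $\sh(\sg e^{\tau f})$ at $\tau=0$ is linear in $f$. It is $\le0$
when $f\ge0$. Therefore
\begin{equation}\label{var}
\frac d{d\tau}\Big|_{\tau=0}\sh(\sg e^{\tau f})(P,Q)=-\int_{\bP V}f(w)H_w(P,Q)\,d\mu(w),
\end{equation}
with a positive measure $\mu$ and semipositive hermitian forms $H_w$ on $S^mV$, all depending on $\sg$. The main step is
to show that $H_w(P,P)$ is a multiple of $|P(w)|^2$. We do this by testing $\Psi$ on a bundle over $\bP^2$.

Let $\widetilde W=\bC\oplus W$, with points $(w_0,w)$, and let $\widetilde V=\bC w_0\oplus V$ be its dual. Fix linearly
independent $\xi_1,\xi_2\in V$, and let $Z\cong\bP^2$ be the set of lines in the span of $w_0,\xi_1,\xi_2$. Over $Z$
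consider the bundles
\[
F=(Z\times\widetilde V)/O(-1),\qquad G=S^mF\otimes\det F .
\]
Thus $F$ has rank $r$, and $\det F\cong O(1)$.

\begin{lem}\label{closed}
Let $D'$ be the $(1,0)$ part of the Chern connection of a smooth Nakano semipositive metric on $G$. Then $D'\beta=0$ for
every holomorphic $G$ valued $1$-form $\beta$ on $Z$.
\end{lem}

\begin{proof}
There is an exact sequence
\[
0\to S^{m-1}\widetilde V\otimes O\to S^m\widetilde V\otimes O(1)\to G\to0 .
\]
All cohomology groups of $K_Z(1)$ and of $\Omega^1_Z(1)$ vanish. Therefore
\[
H^1(Z,K_Z\otimes G)\cong S^{m-1}\widetilde V\otimes H^2(Z,K_Z),\qquad
H^0(Z,\Omega^1_Z\otimes G)\cong S^{m-1}\widetilde V\otimes H^1(Z,\Omega^1_Z),
\]
and these two spaces have the same dimension.

Let $\omega$ be a K\"ahler form on $Z$, $\Lambda$ the adjoint of multiplication by $\omega$, and $\alpha$ a
$\bar\partial$-harmonic $G$ valued $(2,1)$-form. In the Bochner--Kodaira--Nakano identity \cite[Chapter VII]{D12}
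\[
0=\|D'\alpha\|^2+\|D'^*\alpha\|^2+\int_Z\big\langle[i\Theta_G,\Lambda]\alpha,\alpha\big\rangle\,\frac{\omega^2}2
\]
the last term is nonnegative, by Nakano semipositivity. So $\alpha$ is annihilated by $D'$ and $D'^*$, as well as by
$\bar\partial$ and $\bar\partial^*$. The K\"ahler identities $[\Lambda,\bar\partial]=-iD'^*$ and
$[\Lambda,D']=i\bar\partial^*$ show that the $(1,0)$-form $\Lambda\alpha$ is holomorphic and $D'$-closed. Since
$\alpha=\omega\wedge\Lambda\alpha$, the map $\alpha\mapsto\Lambda\alpha$ is injective. By the dimension count its range is
all of $H^0(Z,\Omega^1_Z\otimes G)$.
\end{proof}

\begin{lem}\label{rankone}
For each $\sg\in\sG$ there is a unique positive measure $\nu_\sg$ on $\bP V$ such that
\begin{equation}\label{nu}
\frac d{d\tau}\Big|_{\tau=0}\sh(\sg e^{\tau f})(P)=-\int f|P|^2\,d\nu_\sg,\qquad f\in C^\infty(\bP V),\ P\in S^mV.
\end{equation}
\end{lem}

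\begin{proof}
Uniqueness holds because $|w|^{2m}$ is a sum of functions $|P|^2$. To prove existence, let $q:W\setminus\{0\}\to\bC$ be any
smooth function such that $q(cw)=q(w)/c$. We first find $\var>0$ and $\tilde\sg\in\sG_{\widetilde W}$ with
\begin{equation}\label{ext}
\log\tilde\sg(w_0,w)=\log\sg(w)+2\var\re\big(w_0q(w)\big)+O(|w_0|^2),\qquad |w|=1,\ w_0\to0.
\end{equation}
If $c>0$ is small and $C$ is large, the function
\[
\exp M_1\big(\log(\sg(w)+|w_0|^2),\ \log(c|w|^2+C|w_0|^2)\big)
\]
equals $\sg(w)+|w_0|^2$ in a conical neighborhood of the hyperplane $w_0=0$, and is hermitian in a conical neighborhood of
the line $w=0$. So it belongs to $\sG_{\widetilde W}$. Multiply it by $\exp\big(2\var\chi\re(w_0q)\big)$, where $\chi$ is a
smooth real function on $\bP\widetilde V$, equal to $1$ near $w_0=0$ and to $0$ near $w=0$. For small $\var$ the product is
the $\tilde\sg$ we need.

The fibers of $F^*$ are hyperplanes in $\widetilde W$, and $\tilde\sg$ restricts to a plurisubharmonic Finsler function on
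$F^*$. So $\Psi$ produces a smooth Nakano semipositive metric on $G$. Use the chart of $Z$ in which $z\in\bC^2$ stands for the
line spanned by $e(z)=w_0-z_1\xi_1-z_2\xi_2$. The inclusion $V\subset\widetilde V$ trivializes $F$ over this chart, and our
Finsler function becomes
\[
\sg_z(w)=\tilde\sg\big(z_1\xi_1(w)+z_2\xi_2(w),\,w\big).
\]
By (\ref{lip}), (\ref{var}), and (\ref{ext}),
\begin{equation}\label{der}
\frac{\partial}{\partial z_j}\Big|_{z=0}\sh(\sg_z)(\cdot,\cdot)=-\var\int q(w)\xi_j(w)H_w(\cdot,\cdot)\,d\mu(w).
\end{equation}

The form $(de\bmod e)\otimes e^{-1}$ does not depend on the local frame $e$ of $O(-1)$. It is therefore a global holomorphic
$1$-form with values in $F\otimes O(1)\cong F\otimes\det F$. If $\delta$ is the standard generator of $\det V$, then
$e(z)\wedge\delta\in\det\widetilde V$ is constant. So in our chart this form is a constant multiple of
$(\xi_1dz_1+\xi_2dz_2)\otimes\delta$. Any $P\in S^{m-1}V$ defines a global section of $S^{m-1}F$, and hence
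\[
\beta=(P\xi_1\,dz_1+P\xi_2\,dz_2)\otimes\delta
\]
extends to a holomorphic $G$ valued $1$-form on $Z$. By Lemma \ref{closed}, $D'\beta=0$. The inner product of $\beta$ with a
local holomorphic section $Q\otimes\delta$, $Q\in S^mV$, is then $\partial$-closed, that is,
\[
\frac\partial{\partial z_1}\sh(\sg_z)(P\xi_2,Q)=\frac\partial{\partial z_2}\sh(\sg_z)(P\xi_1,Q).
\]
Combined with (\ref{der}), this gives
\[
\int q(w)\,H_w\big(P\cdot(\xi_1(w)\xi_2-\xi_2(w)\xi_1),\,Q\big)\,d\mu(w)=0.
\]
Here $H_w$ and $\mu$ do not depend on $q$, and we can take $q=f\bar w_j/|w|^2$ with any $j$ and any $f\in C^\infty(\bP V)$. It
follows that the factor multiplying $q$ vanishes for $\mu$-almost every $w$.

Now let $\xi_1,\xi_2$ run through pairs of coordinate functions, and $P,Q$ through monomials. The linear forms
$\xi_1(w)\xi_2-\xi_2(w)\xi_1$ span the annihilator of $w$, so their products with the $P$ span the hyperplane of polynomials in
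$S^mV$ that vanish at $w$. For almost every $w$ this hyperplane is in the kernel of $H_w$. Therefore $H_w(Q,Q)=c(w)|Q(w)|^2$
with $c(w)\ge0$, and $\nu_\sg=c\mu$ satisfies (\ref{nu}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(c)]
As $\sh(c\sg)=c^{-\gamma}\sh(\sg)$, from (\ref{nu}) we get
\begin{equation}\label{euler}
\nu_{c\sg}=c^{-\gamma}\nu_\sg,\qquad \sh(\sg)(P)=\frac1\gamma\int|P|^2\,d\nu_\sg .
\end{equation}
It remains to determine $\nu_\sg$, which we do by comparing mixed partial derivatives. For real $f,\psi\in C^\infty(\bP V)$ let
\[
a(f,\psi)=\frac d{d\tau}\Big|_{\tau=0}\int\psi\,d\nu_{\sg e^{\tau f}}.
\]
The derivative exists by (\ref{nu}), because on the unit sphere $1$ is a sum of functions $|P|^2$. Moreover,
\[
a(f,|P|^2\psi)=-\frac{\partial^2}{\partial\tau\,\partial\sigma}\Big|_{\tau=\sigma=0}
\sh(\sg e^{\tau f+\sigma\psi})(P)=a(\psi,|P|^2f).
\]
Summing over suitable $P$ shows that $a$ is symmetric, hence bilinear. So the identity
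\[
a(bf,\psi)=a(f,b\psi)\qquad\text{for all }f,\psi
\]
holds when $b=|P|^2$. It then holds for all $b$ in the real algebra $\mathcal A\subset C^\infty(\bP V)$ that these functions
generate. Using (\ref{euler}), we conclude that for every $\sg\in\sG$
\begin{equation}\label{ode}
a(b,\psi)=a(1,b\psi)=-\gamma\int b\psi\,d\nu_\sg,\qquad b\in\mathcal A.
\end{equation}

Suppose $\sg=\se\,e^b\in\sG$ with $b\in\mathcal A$. Then $\se\,e^{\tau b}\in\sG$ for $0\le\tau\le1$; let $\nu_\tau$ be the
corresponding measures. Their masses are bounded, by (\ref{lip}) and (\ref{euler}). Iterating (\ref{ode}) gives
\[
\frac{d^n}{d\tau^n}\int\psi\,d\nu_\tau=\int(-\gamma b)^n\psi\,d\nu_\tau,
\]
and by Taylor's formula $\nu_1=e^{-\gamma b}\nu_0$. Equivariance of $\Psi$ implies that $\nu_0=\nu_\se$ is unitarily invariant.
So, by (\ref{euler}), there is a constant $c>0$, independent of $b$, such that
\[
\sh(\sg)(P)=\frac1\gamma\int|P|^2\sg^{-m-r}\,d\nu_\se=cB_m(\sg)(P\otimes\delta).
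\]

Finally, on the unit sphere every hermitian form on $W$ is a real linear combination of functions $|P|^2$, and hermitian forms
embed $\bP V$ in a Euclidean space. By Weierstrass' theorem $\mathcal A$ is dense in $C^2(\bP V)$. Hence any $\sg\in\sG$ is the
limit, uniformly on the unit sphere, of elements $\se\,e^b\in\sG$ with $b\in\mathcal A$. Both $\sh$ and $B_m$ satisfy
(\ref{lip}), and therefore $\sh=cB_m$ on all of $\sG$.
\end{proof}

\begin{thebibliography}{MT07}

\bibitem[BL00]{BL00} Y. Benyamini, J. Lindenstrauss, {\sl Geometric nonlinear functional analysis, Vol. 1}, Amer. Math. Soc.
Colloq. Publ. 48, Providence, 2000.

\bibitem[B09]{B09} B. Berndtsson, {\sl Curvature of vector bundles associated to holomorphic fibrations}, Ann. of Math. (2) 169
(2009), 531--560.

\bibitem[BM99]{BM99} I. Biswas, C. Mourougane, {\sl Nakano positivity and the $L^2$-metric on the direct image of an adjoint
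positive line bundle}, arXiv:math/9910157.

\bibitem[D88]{D88} J.-P. Demailly, {\sl Vanishing theorems for tensor powers of an ample vector bundle}, Invent. Math. 91 (1988),
203--220.

\bibitem[D12]{D12} J.-P. Demailly, {\sl Complex analytic and differential geometry}, online book, 2012.

\bibitem[DX26]{DX26} Y.-H. Du, S.-Y. Xie, {\sl Ample vector bundles without Griffiths-semipositive metrics}, arXiv:2609.26504.

\bibitem[E93]{E93} I. Enoki, {\sl Kawamata--Viehweg vanishing theorem for compact K\"ahler manifolds}, in: Einstein metrics and
Yang--Mills connections, Dekker, New York, 1993, 59--68.

\bibitem[G69]{G69} P. Griffiths, {\sl Hermitian differential geometry, Chern classes, and positive vector bundles}, in: Global
Analysis, Univ. Tokyo Press, 1969, 185--251.

\bibitem[K75]{K75} S. Kobayashi, {\sl Negative vector bundles and complex Finsler structures}, Nagoya Math. J. 57 (1975),
153--166.

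\bibitem[L26]{L26} L. Lempert, {\sl On a construction of hermitian metrics on holomorphic vector bundles}, arXiv preprint,
September 2026.

\bibitem[Li64]{Li64} J. Lindenstrauss, {\sl On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964), 263--287.

\bibitem[LW26]{LW26} K. Liu, X. Wan, {\sl Stable ample vector bundles without semipositive Kobayashi curvature},
arXiv:2609.37309.

\bibitem[MT07]{MT07} C. Mourougane, S. Takayama, {\sl Hodge metrics and positivity of direct images}, J. Reine Angew. Math. 606
(2007), 167--178.

\bibitem[O26]{O26} OpenAI, {\sl Ample rank-two bundles on the quadric surface without Griffiths-positive metrics}, preprint,
September 2026, github.com/openai/math.

\bibitem[P96]{P96} A. Peres, {\sl Separability criterion for density matrices}, Phys. Rev. Lett. 77 (1996), 1413--1415.

\bibitem[U73]{U73} H. Umemura, {\sl Some results in the theory of vector bundles}, Nagoya Math. J. 52 (1973), 97--128.

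\bibitem[W19]{W19} X. Wu, {\sl On the hard Lefschetz theorem for pseudoeffective line bundles}, arXiv:1911.13253.

\end{thebibliography}
\end{document}
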